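\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.5in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Lie}{Lie}

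\title{A First-Order Proof of Non-Density for\\ Integral Algebraic Cycle Loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider a smooth projective family $f : X \to S$ over a Noetherian subring of $\CC$ whose primitive cohomology in some degree has big monodromy and level at least three. A theorem of Urbanik gives one proper closed subscheme of $S$ containing all the ordinary subvarieties, in all characteristics, along which the Hodge flag varies and over which there are extra algebraic cycles with semisimple stabilizer. We give a short proof. It uses no jet spaces, no Ax-Schanuel theorem, no o-minimality and no theory of weakly special subvarieties.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a Noetherian subring $R$ of $\CC$, a smooth quasi-projective $R$-scheme $S$ with $S_{\CC}$ connected, and a smooth projective morphism $f : X \to S$. Over a subvariety $Z$ of a fibre of $S \to \Spec R$, the fibre powers of $X$ may carry algebraic cycles which do not exist over $S$. Urbanik \cite{Urb22} showed that, under hypotheses on monodromy and Hodge level, a large class of such $Z$ has non-dense union in $S$. The degree of $Z$, its characteristic and the fibre power involved are all unbounded, so the result cannot be obtained just by spreading out the corresponding theorem of Baldi, Klingler and Ullmo \cite{BKU24} over $\CC$.

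The proof in \cite{Urb22} runs as follows. One constructs period maps on jet spaces of every order over $R$, and considers the jets which map into special subvarieties of a flag variety. A compatible sequence of complex jets of this kind gives an unlikely intersection. By the Ax-Schanuel theorem \cite{BT19} it lies in a weakly special subvariety, and a countability argument then shows that jets of some finite order already fail to be dense. The proof also uses the algebraicity of period images \cite{BBT23}, Kostant's theory of $\ft$-roots, and finiteness theorems for conjugacy classes of subgroups. Later integral results of Urbanik and Yang \cite{UY23, UY26} likewise rest on jets and Ax-Schanuel. Over $\CC$, Baldi and Urbanik \cite{BU24} avoid o-minimality by applying the differential Ax-Schanuel theorem of \cite{BCFN21} in families; they still need the countability of families of weakly special subvarieties.

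\vspace{0.5em}

We show that first-order information is enough. The cycles over $Z$ are annihilated by a bundle of Lie algebras which is horizontal along $Z$. This bundle lifts $Z$ to a Grassmann bundle over $S$, which is of finite type whatever the fibre power. If the loci $Z$ were dense, some component of the Zariski closure of their lifts would dominate $S$. Its generic point has characteristic zero, and a single $Z$ passing through a suitable open subset shows that the universal subbundle is horizontal along a vector field there. We rule this out by a calculation with the integrability identity of the Gauss-Manin connection.

\subsection{Statements of Non-Density}
\label{statesec}

Fix a degree $w$ and a relatively ample line bundle on $X$. Let $\VV$ be the variation of Hodge structure on $S_{\CC}$ given by primitive cohomology in degree $w$, with rank $m$, polarization $\cQ$ and period map $\varphi$. Let $(\cH, F^{\bullet}, \nabla, \cQ)$ be its algebraic de Rham counterpart on $S$. We write $\cH^{a,b} = \cH^{\otimes a} \otimes (\cH^{*})^{\otimes b}$, and $\fg \subset \End(\cH)$ for the bundle of $\cQ$-skew endomorphisms. Both inherit a filtration and a connection.

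Any proper closed subset of $S$ can be added to the exceptional locus $E$ in the theorems below. We may therefore shrink $S$, and assume throughout that $(2w)!$ is invertible, that the sheaves $R^{j} f_{*} \Omega^{i}_{X/S}$ are locally free, that the Hodge-de Rham spectral sequence degenerates, and that hard Lefschetz holds in de Rham cohomology. We also assume that the $F^{i}$ are subbundles compatible with base change, that $\cQ$ is perfect, and that $(F^{i})^{\perp} = F^{w-i+1}$.

Let $\bH_{S}$ be the identity component of the Zariski closure of the monodromy group. We say $\VV$ has \emph{big monodromy} if $\bH_{S} = \Aut(\VV_{s}, \cQ_{s})^{\circ}$. In this case the \emph{level} of $\VV$ is the largest $i$ with $F^{i} \fg \neq 0$.

By a \emph{subvariety} we mean a smooth irreducible locally closed $Z \subset S_{k}$, where $k$ is an algebraically closed field with a homomorphism $R \to k$. We write $Z \subset E$ if $Z$ maps into $E$. A subscheme of $S$ lying over a prime of $R$ is treated through the smooth loci of the reduced components of its geometric fibre at that prime.

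\subsubsection{Cycles on the Fibres}

The simplest case concerns cycles on $X$ itself. It is \cite[Thm.~1.1]{Urb22}.

\begin{thm}
\label{vectorthm}
Suppose that $\VV$ has big monodromy and level at least three, and that $\varphi$ is quasi-finite. Then some proper closed subscheme $E \subset S$ contains every positive-dimensional subvariety $Z$ over which there is a family of algebraic cycles with non-zero class in $\cH|_{Z}$.
\end{thm}

\subsubsection{Cycles on Fibre Powers}

If $k$ has characteristic $p > 0$, put $W = W(k)$ and $K = W[1/p]$. Then $\cH|_{Z}$ is the reduction of an $F$-crystal $\cH_{\mathrm{cris}}$, whose Frobenius we denote by $\Phi$, and it carries the decreasing conjugate filtration $F^{\bullet}_{c}$ \cite{Kat72}. A point is \emph{ordinary} if $F^{i} \oplus F^{w-i+1}_{c} = \cH$ there for all $i$, and $Z$ is ordinary if its generic point is.

In characteristic zero every $Z$ counts as ordinary. A residue field of $R$ of characteristic zero embeds in $\CC$, so when discussing cycles in that case we take $k = \CC$. The map $R \to k$ need not be the given inclusion.

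\begin{defn}
A \emph{cycle tensor} over $Z$ is, for some $a, b$ with $(a-b)w$ even:
\begin{itemize}
\item[(i)] if $k = \CC$, a horizontal section of $\cH^{a,b}|_{Z}$ whose fibres are scalar multiples of rational Hodge tensors;
\item[(ii)] if $\operatorname{char} k = p$, a $K$-linear combination of global sections $t$ of the isocrystal $\cH^{a,b}_{\mathrm{cris}}$ such that $\Phi t_{s} = p^{(a-b)w/2} t_{s}$ for all $s \in Z(k)$.
\end{itemize}
For a set $\cA$ of cycle tensors and $s \in Z(k)$, let $\bH_{\cA,s} \subset \Aut(\cQ_{s})^{\circ}$ be the subgroup fixing each element of $\cA$. It is a group over $\CC$ in case (i) and over $K$ in case (ii).
\end{defn}

Families of algebraic cycles on fibre powers of $X_{Z}$ give cycle tensors (see \cite{GM87} for the crystalline case). So do the classes which the Hodge and crystalline Tate conjectures predict to be algebraic. Any two fibre functors become isomorphic over an extension field, so whether $\bH_{\cA,s}$ is proper, or reductive, depends neither on $s$ nor on the use of a point to define the fibre functor.

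The next statement contains Theorems 1.4 and 1.5 of \cite{Urb22}, where the group is required to be semisimple in positive characteristic.

\begin{thm}
\label{mainthm}
Suppose that $\VV$ has big monodromy and level at least three, and that $\varphi$ is quasi-finite. Then some proper closed subscheme $E \subset S$ contains every subvariety $Z \subset S_{k}$ such that:
\begin{itemize}
\item[(1)] $\dim Z > 0$;
\item[(2)] for some set $\cA$ of cycle tensors over $Z$, the group $\bH_{\cA,s}$ is a proper subgroup of $\Aut(\cQ_{s})^{\circ}$, and is reductive if $\operatorname{char} k > 0$;
\item[(3)] $Z$ is ordinary.
\end{itemize}
\end{thm}

Without quasi-finiteness one must ask that the Hodge flag vary. On any smooth variety $Z$ mapping to $S$, the connection induces the linear Kodaira-Spencer map
\[ \theta : T_{Z} \to \bigoplus_{i} \Hom(F^{i}, \cH/F^{i}) . \]
We call $Z$ \emph{moving} if $\theta \neq 0$. In \cite{Urb22} variation is expressed using \emph{$r$-limps}. An $r$-limp at a closed point $s \in Z$ is the map from $\Spec \mathcal{O}_{Z,s}/\mathfrak{m}_{s}^{r+1}$ to a flag variety which records $F^{\bullet}$ in a flat frame. The following contains \cite[Thm.~1.6]{Urb22}.

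\begin{thm}
\label{mainthm2}
Theorem \ref{mainthm} holds for arbitrary $\varphi$ if (1) is replaced by the condition that $Z$ is moving. This condition is satisfied whenever $Z$ admits a non-constant $r$-limp for some $r$.
\end{thm}

\begin{rem}
We understand $r$-limps with $r!$ invertible in $k$, which is the setting of \cite[Thm.~1.14]{Urb22}. The convention is needed for the condition to say anything about the flag. For $r \geq p$ a flat frame can be multiplied by a matrix $1 + z^{p} N$, so even a constant family over the $z$-line would have non-constant $r$-limps.
\end{rem}

\subsection{Horizontal Subbundles}

All three theorems come from one statement about subbundles, which mentions neither cycles, nor level, nor ordinarity. A subbundle is \emph{horizontal} if it is preserved by $\nabla$.

\begin{thm}
\label{toolthm}
Suppose that $\VV$ has big monodromy and that the complex fibres of $\fg$ are simple. Let $\cE$ be $\cH$ or $\fg$. Then there is a proper closed subscheme $E \subset S$ such that, for every moving subvariety $Z \not\subset E$ and every horizontal subbundle $\cU \subset \cE|_{Z}$, one has
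\begin{equation}
\label{keyeq}
\fg \cdot (\cU \cap F^{i}) \subset \cU + F^{i-1} \qquad \textrm{for all } i
\end{equation}
in every fibre over a dense open subset of $Z$.
\end{thm}

We prove this in \S\ref{formsec} and \S\ref{subsec}. In \S\ref{liesec} and \S\ref{cyclesec} we show that in level at least three the annihilator of $\cA$ violates (\ref{keyeq}), and \S\ref{appsec} draws the conclusions.

Several ideas come from earlier work. Studying the image of the connection form on a subvariety of the frame bundle is the method of Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{BCFN21}, and descending linear relations to the constants goes back in this subject to Ax \cite{Ax71}. Lemma \ref{formlem} is a variant of their argument. It shows that the image is horizontal in \emph{all} directions, which is why weakly special subvarieties never appear. Klingler and Otwinowska \cite[Thm.~6.1]{KO21} intersect tangent spaces with the horizontal distribution to study closures of complex Hodge loci, and \S\ref{primesec} does something similar over $R$. The use of Griffiths transversality and Hodge symmetry in \S\ref{liesec}, together with the statement of Lemma \ref{genlem} for Hodge-Lie algebras, is due to \cite[\S7]{BKU24}; we give a shorter proof of that lemma. Unlike the jet method (see \cite{UY23}), our argument gives no algorithm for computing $E$.

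\section{The Image of the Connection Form}
\label{formsec}

Let $L$ be a finitely generated extension of $\CC$, and fix $\partial \in \Der(L/\CC)$. Let $C = \ker \partial$ be its field of constants and let $D = \Der(L/C)$, so that $\partial \in D$. Derivations act on vectors and matrices entry by entry.

\begin{lem}
\label{constlem}
An $L$-subspace of $L^{n}$ which is stable under $\partial$ has a basis in $C^{n}$. In particular it is stable under $D$.
\end{lem}

\begin{proof}
Take the basis in reduced echelon form. The derivative of a basis vector lies in the subspace and vanishes in every pivot position, so it is zero.
\end{proof}

Now let $\nabla_{x} = x + \omega(x)$, for $x \in \Der(L/\CC)$, be an integrable connection on $L^{m}$. The induced connection on $\mathfrak{gl}_{m}(L)$ is $\nabla_{x} \xi = x(\xi) + [\omega(x), \xi]$, and integrability says that
\begin{equation}
\label{inteq}
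\nabla_{x}\, \omega(y) = y(\omega(x)) + \omega([x,y]) .
\end{equation}

\begin{lem}
\label{formlem}
If $\omega(\partial) = 0$, then the subspace $\ft = \omega(D)$ of $\mathfrak{gl}_{m}(L)$ is stable under $\nabla_{x}$ for every $x \in \Der(L/\CC)$.
\end{lem}

\begin{proof}
Let $N$ be the set of derivations $x$ with $x(C) \subset C$. Then $D \subset N$ and $[N, D] \subset D$. Moreover $N$ spans $\Der(L/\CC)$ over $L$: it contains the partial derivatives for any transcendence basis of $L$ extending one of $C$.

Since $\omega(\partial) = 0$, identity (\ref{inteq}) gives
\begin{equation}
\label{parteq}
\partial(\omega(x)) = \omega([\partial, x]) \in \ft \qquad \textrm{for all } x \in N .
\end{equation}
Taking $x \in D$ shows that $\ft$ is stable under $\partial$. By Lemma \ref{constlem} it is cut out by linear forms $\lambda$ with coefficients in $C$.

Let $x \in N$ and $v \in D$. By (\ref{parteq}) each $\lambda(\omega(x))$ is killed by $\partial$. It therefore lies in $C$ and is killed by $v$, which means that $v(\omega(x)) \in \ft$. Hence $\nabla_{x}\, \omega(v) = v(\omega(x)) + \omega([x,v])$ lies in $\ft$.
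\end{proof}

\section{Subbundles and the Hodge Filtration}
\label{subsec}

In this section we keep the hypotheses of Theorem \ref{toolthm}.

\subsection{Over the Generic Point}

We use three classical facts about a smooth irreducible complex variety $P$ mapping to $S_{\CC}$.
\begin{itemize}
\item[(a)] Griffiths transversality: $\nabla_{v} F^{i} \subset F^{i-1}$ on $\cE$ for every vector field $v$.
\item[(b)] If $P \to S_{\CC}$ is dominant, the image of $\pi_{1}(P)$ has finite index in $\pi_{1}(S_{\CC})$ \cite[4.4.17]{Del71}.
\item[(c)] If $\VV$ has trivial monodromy on $P$, then $\theta = 0$ on $P$. This is a case of the theorem of the fixed part \cite[4.1.2]{Del71}.
\end{itemize}

\begin{prop}
\label{genericprop}
Let $P \to S_{\CC}$ be dominant, let $L = \CC(P)$, and let $\partial \in \Der(L/\CC)$ satisfy $\theta(\partial) \neq 0$. Then every $\nabla_{\partial}$-stable subspace $\cU \subset \cE_{L}$ satisfies (\ref{keyeq}).
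\end{prop}

\begin{proof}
\textbf{Choosing a Frame:} Consider the bundle over $P$ of isometries from $\CC^{m}$, with a standard form of the same type as $\cQ$, to the fibres of $\cH$. As $\cQ$ is horizontal, $\nabla$ defines an algebraic principal connection on this bundle. Replace $P$ by a connected component of the bundle and $\partial$ by its horizontal lift. This affects neither the hypotheses nor the conclusion. In the tautological frame we now have $\nabla_{x} = x + \omega(x)$, with $\omega(x) \in \fg_{L}$ and $\omega(\partial) = 0$. Define $C$, $D$ and $\ft = \omega(D) \subset \fg_{L}$ as in \S\ref{formsec}.

\vspace{0.5em}

\noindent \textbf{Showing $\ft = \fg_{L}$:} By Lemma \ref{formlem}, after shrinking $P$ the space $\ft$ extends to a horizontal subbundle of $\fg$. Its fibres are invariant under $\pi_{1}(P)$, so they are ideals by (b) and big monodromy. Thus $\ft$ is $0$ or $\fg_{L}$.

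Suppose $\ft = 0$. After shrinking $P$, a transcendence basis of $C$ over $\CC$ defines a smooth map $c : P \to \mathbb{A}^{n}$, and $D$ is the space of rational vector fields tangent to its fibres. Since $\omega(D) = 0$, the tautological frame is flat on every fibre of $c$. These fibres are algebraic varieties, so (c) gives $\theta(D) = 0$. This contradicts $\partial \in D$.

\vspace{0.5em}

\noindent \textbf{Applying Transversality:} In our frame $\nabla_{\partial} = \partial$, so $\cU$ is stable under the entrywise action of $D$ by Lemma \ref{constlem}. Given $\xi \in \fg_{L}$, choose $v \in D$ with $\omega(v) = \xi$. Then for $u \in \cU \cap F^{i}$ we get from (a) that
\[ \xi \cdot u = \nabla_{v} u - v(u) \in F^{i-1} + \cU . \qedhere \]
\end{proof}

\subsection{Over All Primes}
\label{primesec}

\begin{proof}[Proof of Theorem \ref{toolthm}]
Where the spaces $\cU \cap F^{i}$ have constant dimension, (\ref{keyeq}) is the vanishing of the maps of vector bundles
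\[ \gamma_{i} : \fg \otimes (\cU \cap F^{i}) \to \cE/(\cU + F^{i-1}) . \]
So it suffices to obtain (\ref{keyeq}) at the generic point of $Z$. Call a pair $(Z, \cU)$ \emph{bad} if $Z$ is moving, $\cU$ is horizontal, and (\ref{keyeq}) fails at the generic point.

Let $\mathcal{G} \to S$ be the Grassmann bundle of subspaces of $\cE$ of all dimensions, and write $\cU$ also for its universal subbundle. Each bad pair defines an $R$-morphism $Z \to \mathcal{G}$. Let $B \subset \mathcal{G}$ be the set of images of the generic points of these $Z$, and let $E$ be the closure of the image of $B$ in $S$. We must show that $E \neq S$.

Suppose $E = S$. As $\mathcal{G}$ is Noetherian and $S$ is irreducible, some irreducible component $Y$ of $\overline{B}$ dominates $S$. Give $Y$ its reduced structure. The set $B \cap Y$ is dense in $Y$, and remains so when we shrink $Y$. Since $Y$ dominates $\Spec R$ and $R$ has characteristic zero, we may assume that $Y$ is smooth over $R$. The connection pulled back to $Y$ induces the map $\theta$ on $T_{Y/R}$, as well as a linear map
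\[ \beta : T_{Y/R} \to \Hom(\cU, \cE/\cU), \qquad \beta(v)(u) = \nabla_{v} u \bmod \cU . \]
Shrink $Y$ so that $\beta$ and the maps $\cU \to \cE/F^{i}$ have locally free cokernels. Then $\ker \beta$ is a subbundle, the $\gamma_{i}$ are maps of vector bundles on $Y$, and all of these commute with base change.

Choose one bad pair whose generic point maps into $Y$. After shrinking $Z$ we have a morphism $g : Z \to Y$. Its differential $T_{Z} \to g^{*} T_{Y/R}$ lands in $g^{*} \ker \beta$ because $\cU$ is horizontal on $Z$. The image is not killed by $\theta$ because $Z$ is moving. Finally some $g^{*} \gamma_{i}$ is non-zero. It follows that on $Y$ we have
\[ \theta|_{\ker \beta} \neq 0 \qquad \textrm{and} \qquad \gamma_{i} \neq 0 . \]
As $Y$ is integral, both maps are non-zero at its generic point. They are then non-zero at the generic point of a component $P$ of $Y_{\CC}$ dominating $S_{\CC}$. A rational vector field $\partial \in \ker \beta$ on $P$ with $\theta(\partial) \neq 0$ now contradicts Proposition \ref{genericprop}.
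\end{proof}

\section{Subalgebras in Level at Least Three}
\label{liesec}

From now on $\VV$ has big monodromy and level at least three. In particular $w \geq 3$, and every positive residue characteristic of $S$ exceeds $2w \geq 6$.

\begin{defn}
Let $s \in S(k)$. An element $\mu \in \fg_{s}$ is a \emph{grading element} if there is a decomposition $\cH_{s} = \bigoplus_{i=0}^{w} H^{i}$, with $F^{j} = \bigoplus_{i \geq j} H^{i}$, such that $\mu$ acts on $H^{i}$ by $i - w/2$.
\end{defn}

Over $\CC$ the Hodge decomposition defines a grading element. The integers $-w, \ldots, w$ are distinct in $k$, so in general the eigenspaces $\fg^{i}$ of $\operatorname{ad} \mu$ form a $\mathbb{Z}$-grading of $\fg_{s}$ with $F^{j} \fg_{s} = \bigoplus_{i \geq j} \fg^{i}$. The trace form pairs $\fg^{i}$ perfectly with $\fg^{-i}$.

\begin{defn}
A Lie subalgebra $\fh \subset \fg_{s}$ is \emph{balanced} if it contains a grading element for which $\dim (\fh \cap \fg^{i}) = \dim (\fh \cap \fg^{-i})$ for all $i$.
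\end{defn}

\begin{lem}
\label{simplelem}
Either $\cQ$ is alternating or $m \geq 5$. Hence every $\fg_{s}$ is simple, and Theorem \ref{toolthm} applies.
\end{lem}

\begin{proof}
Work over $S_{\CC}$. As $F^{3} \fg \neq 0$, the orthogonal or symplectic algebra $\fg_{s}$ has dimension greater than one, so it is semisimple. If $\fg^{i} = 0$ for $i = 1$ or $i = 2$, then $F^{i} \fg = F^{i+1} \fg$ is horizontal by transversality. Its fibre is then a non-zero nilpotent ideal, which is impossible. So at least three positive degrees occur, and $\dim \fg_{s} \geq 7 > \dim \mathfrak{so}_{4}$. The remaining orthogonal and symplectic Lie algebras are simple in characteristic zero and in characteristic $p > 3$ \cite[Ch.~II]{Sel67}.
\end{proof}

\begin{lem}
\label{genlem}
For any grading element, the subalgebra $\mathfrak{u}$ generated by the $\fg^{i}$ with $|i| \geq 2$ is all of $\fg_{s}$.
\end{lem}

\begin{proof}
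Choose a homogeneous basis of $\cH_{s}$ in which $\cQ_{s}$ is antidiagonal, and take roots for the diagonal torus. Each root space $\fg_{\beta}$ is homogeneous of some degree $d(\beta)$, additive in $\beta$. We have $[\fg_{\alpha}, \fg_{\beta}] = \fg_{\alpha + \beta}$ whenever $\alpha + \beta$ is a root, because the structure constants are $\pm 1$ or $\pm 2$.

Fix a root $\alpha$ with $d(\alpha) \geq 3$, so that $\fg_{\pm \alpha} \subset \mathfrak{u}$. If $\beta \neq \alpha$ is a root with $(\alpha, \beta) > 0$, then $\alpha - \beta$ is a root, and either $d(\beta) \geq 2$ or $d(\alpha - \beta) \geq 2$. Since $\fg_{\pm \beta} = [\fg_{\pm \alpha}, \fg_{\pm(\beta - \alpha)}]$, in both cases $\fg_{\pm \beta} \subset \mathfrak{u}$.

Thus $\mathfrak{u}$ contains the sum $\mathfrak{n}$ of the root spaces not orthogonal to $\alpha$. The Lie algebra of the torus and the other root spaces preserve $\mathfrak{n}$ under the bracket. The subalgebra generated by $\mathfrak{n}$ is therefore a non-zero ideal, and so equals $\fg_{s}$.
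\end{proof}

\begin{prop}
\label{lieprop}
A balanced subalgebra $\fh \subset \fg_{s}$ with $[\fg_{s}, \fh \cap F^{0}] \subset \fh + F^{-1}$ equals $\fg_{s}$.
\end{prop}

\begin{proof}
The grading element $\mu$ lies in $\fh \cap F^{0}$. Hence $\fh$ is graded, and for $i \leq -2$ we have $\fg^{i} = [\fg^{i}, \mu] \subset \fh + F^{-1}$. Taking components of degree $i$ gives $\fg^{i} \subset \fh$. By the symmetry of dimensions also $\fg^{-i} \subset \fh$, and Lemma \ref{genlem} applies.
\end{proof}

\section{Lie Algebras from Cycle Tensors}
\label{cyclesec}

\subsection{Crystalline Background}

Let $Z \subset S_{k}$ be an affine subvariety in characteristic $p$, and let $A$ be a $p$-adically complete smooth lift of its coordinate ring to $W$. The crystalline cohomology of $X_{Z}$ over $A$ is computed by a perfect complex, compatible with base change, which reduces modulo $p$ to de Rham cohomology \cite[\S7]{BO78}. The de Rham Betti numbers of the fibres are constant on $S$. They therefore agree with the $\ell$-adic ones, and so with the crystalline ones \cite{KM74}. Thus the differentials of a local minimal model of the complex vanish at every $W$-point of $A$, and hence vanish.

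Consequently the value of $\cH_{\mathrm{cris}}$ on $A$ is a finite projective module $M$, with a connection and a horizontal perfect pairing, which reduces to $(\cH, \nabla, \cQ)|_{Z}$. Cycle tensors are horizontal elements of $M^{a,b}[1/p]$. For $s \in Z(k)$ and any lift $A \to W$ of $s$, the module $M_{s} = M \otimes_{A} W$ is the primitive summand of $H^{w}_{\mathrm{cris}}(X_{s}/W)$. Mazur's theorem (\cite{Maz73}, \cite[Thm.~8.26]{BO78}), which requires torsion-free crystalline cohomology and Hodge-de Rham degeneration, says that
\begin{equation}
\label{mazureq}
F^{i}_{s} = \Phi^{-1}(p^{i} M_{s}) \bmod p, \qquad F^{w-i}_{c,s} = \big( M_{s} \cap p^{-i} \Phi(M_{s}) \big) \bmod p .
\end{equation}
We write $\fg(M)$ and $\fg(M_{s})$ for the modules of skew endomorphisms. The following description of ordinary crystals is well known (cf.\ \cite[\S1.3]{Del81}).

\begin{lem}
\label{slopelem}
If $s$ is ordinary, the spaces $F^{i}_{s} \cap F^{w-i}_{c,s}$ define a grading element $\mu \in \fg_{s}$. It lifts to an element $\widetilde{\mu} \in \fg(M_{s})$, diagonalizable with eigenvalues among the $i - w/2$, which kills the fibre of every cycle tensor.
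\end{lem}

\begin{proof}
Take the Fitting decomposition $M_{s} = M^{0} \oplus M'$, with $\Phi$ bijective on $M^{0}$ and topologically nilpotent on $M'$. Modulo $p$ the kernel of $\Phi$ is $F^{1}_{s}$ and its image is $F^{w}_{c,s}$, and these meet in zero. So the nilpotent operator $\Phi$ on $M'/p$ vanishes. The formulas (\ref{mazureq}) again give opposed filtrations for $(M', \Phi/p)$, with $w - 1$ in place of $w$. By induction $M_{s} = \bigoplus_{i=0}^{w} M^{i}$ with $\Phi(M^{i}) = p^{i} M^{i}$, and then $M^{i}/p = F^{i}_{s} \cap F^{w-i}_{c,s}$ by (\ref{mazureq}).

Let $\widetilde{\mu}$ act on $M^{i}$ by $i - w/2$. It acts on the slope $\lambda$ part of $M_{s}^{a,b}[1/p]$ by $\lambda - (a-b)w/2$, so it kills cycle tensors. One of these is $\cQ$, so $\widetilde{\mu}$ is skew.
\end{proof}

\subsection{The Annihilator Bundle}

\begin{prop}
\label{annprop}
Suppose $Z$ satisfies (2) and (3) of Theorem \ref{mainthm}. Then, after shrinking $Z$, there is a horizontal subbundle $\fh \subsetneq \fg|_{Z}$ whose fibres at closed points are balanced subalgebras.
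\end{prop}

\begin{proof}
We may assume that $\cA$ is finite, since finitely many tensors define the same group.

\vspace{0.5em}

\noindent \textbf{Characteristic Zero:} Let $\fh$ be the kernel of $\xi \mapsto (\xi \cdot t)_{t \in \cA}$ on $\fg|_{Z}$. This map is horizontal and so has constant rank. Thus $\fh$ is a horizontal subbundle with fibres $\Lie \bH_{\cA,s} \neq \fg_{s}$. As the annihilator of rational Hodge tensors, $\fh_{s}$ contains the Hodge grading element. It is also stable under complex conjugation, which exchanges $\fg^{i}$ and $\fg^{-i}$.

\vspace{0.5em}

\noindent \textbf{Positive Characteristic:} Shrink $Z$ so that it is affine and all its points are ordinary. Let $\widetilde{\fh}$ be the kernel of $\xi \mapsto (\xi \cdot t)_{t \in \cA}$ on $\fg(M)$, which is a horizontal Lie subalgebra. The quotient $\fg(M)/\widetilde{\fh}$ has no $p$-torsion, so it becomes free over the discrete valuation ring $A_{(p)}$. After shrinking $Z$ we may therefore assume that $\widetilde{\fh}$ is a direct summand. Then $\fh = \widetilde{\fh}/p$ is a horizontal subbundle of Lie subalgebras of $\fg|_{Z}$.

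Let $s \in Z(k)$. The module $\widetilde{\fh}[1/p]$ is the kernel of a horizontal map in characteristic zero, so its formation commutes with taking fibres. As $\widetilde{\fh}$ is a direct summand, this gives
\[ \widetilde{\fh}_{s} = \fg(M_{s}) \cap \Lie \bH_{\cA,s} . \]
In particular $\fh \neq \fg|_{Z}$, and $\widetilde{\fh}_{s}$ contains the element $\widetilde{\mu}$ of Lemma \ref{slopelem}. The algebra $\Lie \bH_{\cA,s}$ is reductive over a field of characteristic zero. The operator $\operatorname{ad} \widetilde{\mu}$ vanishes on its centre and is skew for the Killing form of its derived algebra, so the eigenvalues $i$ and $-i$ have equal multiplicity. The eigenvalues are integers in $[-w, w]$, and remain distinct modulo $p$. Hence $\fh_{s}$ is balanced.
\end{proof}

\begin{rem}
The algebra $\fh_{s}$ need not be reductive. If $w$ is even and $\cA$ consists of one indivisible vector $t$ with $0 \neq \cQ(t,t) \in pW$, then $\bH_{\cA,s}$ is semisimple, while $\fh_{s}$ is the annihilator of an isotropic vector. For this reason we carry only the eigenvalue multiplicities to characteristic $p$, and do not look for a semisimple special fibre as is done in \cite[\S7.3]{Urb22}.
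\end{rem}

\section{Applications to Cycle Loci}
\label{appsec}

We first compare the different ways of saying that the Hodge flag varies.

\begin{lem}
\label{movelem}
\begin{itemize}
\item[(i)] If $\varphi$ is quasi-finite, some proper closed subscheme of $S$ contains every positive-dimensional subvariety which is not moving.
\item[(ii)] A subvariety which admits a non-constant $r$-limp is moving.
\end{itemize}
\end{lem}

\begin{proof}
(i) On $S_{\CC}$ the map $\theta$ is the differential of the local period maps, so it is generically injective by the constant rank theorem. The open subset of $S$ where $\theta$ is injective on the fibre of $T_{S/R}$ is thus non-empty. A positive-dimensional subvariety which meets it is moving.

(ii) Suppose $\theta = 0$ on $Z$, so that each $F^{i}$ is horizontal. In a flat frame over $\mathcal{O}_{Z,s}/\mathfrak{m}_{s}^{r+1}$, write $F^{i}$ as the graph of a matrix $a$. Horizontality gives $da \equiv 0 \bmod \mathfrak{m}_{s}^{r}$. As $r!$ is invertible, $a$ is constant.
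\end{proof}

\subsection{Proof of Theorem \ref{vectorthm}}

Here $w = 2n$ is even, and the class of the family is a non-zero horizontal section $\nu$ of $F^{n} \cH|_{Z}$. After shrinking $Z$ it spans a line subbundle $\cU$. Let $E$ be the union of the subschemes given by Lemma \ref{movelem}(i) and by Theorem \ref{toolthm} for $\cE = \cH$, and suppose $Z \not\subset E$.

Work in the fibre at a general closed point of $Z$, and let $i \geq n$ be maximal with $\nu \in F^{i}$. For the orthogonal Lie algebra we have $\fg \cdot \nu = \nu^{\perp}$, so (\ref{keyeq}) gives $\nu^{\perp} \subset F^{i-1}$. Taking orthogonal complements,
\[ F^{n+2} \subset F^{w-i+2} \subset k \nu . \]
The level hypothesis forces $F^{n+2} \neq 0$, so $i \geq n + 2$. The hyperplane $\nu^{\perp}$ then lies in the isotropic subspace $F^{n+1}$, which is impossible since $m \geq 5$. \qed

\subsection{The General Criterion}

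\begin{thm}
\label{critthm}
Suppose that $\VV$ has big monodromy and level at least three. Then some proper closed subscheme $E \subset S$ contains every moving subvariety $Z$ which carries a horizontal subbundle $\fh \subsetneq \fg|_{Z}$ whose fibres at closed points are balanced subalgebras.
\end{thm}

\begin{proof}
Take $E$ from Theorem \ref{toolthm} with $\cE = \fg$. If $Z \not\subset E$, then (\ref{keyeq}) with $\cU = \fh$ and $i = 0$ holds at some closed point $s$. Proposition \ref{lieprop} gives $\fh_{s} = \fg_{s}$, a contradiction.
\end{proof}

\subsection{Loci Defined by Tensors}

\begin{proof}[Proof of Theorems \ref{mainthm} and \ref{mainthm2}]
By Proposition \ref{annprop}, the subscheme $E$ of Theorem \ref{critthm} contains a dense open subset of every moving $Z$ satisfying (2) and (3), and hence contains $Z$. Together with Lemma \ref{movelem}(ii) this proves Theorem \ref{mainthm2}. Enlarging $E$ by the subscheme of Lemma \ref{movelem}(i) proves Theorem \ref{mainthm}.
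\end{proof}

The same criterion recovers the technical result \cite[Thm.~7.2]{Urb22}, without the bound imposed there on the degrees of the tensors.

\begin{cor}
The subscheme $E$ of Theorem \ref{critthm} contains:
\begin{itemize}
\item[(i)] every subvariety $Z \subset S_{\CC}$ whose connected algebraic monodromy group $\bH_{Z}$ is neither trivial nor $\bH_{S}$;
\item[(ii)] every moving ordinary subvariety $Z$ of positive characteristic which carries a set of horizontal tensors, each in $(F^{j} \cap F^{j}_{c}) \cH^{a,b}$ for some $a, b$ and $j = (a-b)w/2$, whose annihilator $\fh$ in $\fg$ at the generic point is proper and satisfies $\dim \operatorname{gr}^{i}_{F} \fh = \dim \operatorname{gr}^{-i}_{F} \fh$ for all $i$.
\end{itemize}
\end{cor}

\begin{proof}
(i) If $Z$ were not moving, its monodromy would preserve a polarized integral Hodge structure and so be finite. Let $\fh$ be the normalizer of $\Lie \bH_{Z}$ in $\fg$, which is proper because $\fg_{s}$ is simple. It is a rational local subsystem, and is an algebraic subbundle because $\nabla$ has regular singularities \cite{Del70}. It contains the Hodge grading elements, since $\bH_{Z}$ is normal in the generic Mumford-Tate group of $Z$ \cite{And92}. By complex conjugation its fibres are balanced.

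(ii) Shrink $Z$ so that all its points are ordinary and $\fh$ is a subbundle, necessarily horizontal. By Lemma \ref{slopelem} the splitting $\bigoplus_{i} F^{i} \cap F^{w-i}_{c}$ defines a section $\mu$ of $\fg|_{Z}$ whose fibres are grading elements. It kills the given tensors, so it lies in $\fh$. The eigenbundles of $\operatorname{ad} \mu$ on $\fh$ have ranks $\dim \operatorname{gr}^{i}_{F} \fh$, so the fibres of $\fh$ are balanced.
\end{proof}

\end{document}
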